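\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[numbers]{natbib}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\lc}{[\![}
\newcommand{\rc}{]\!]}
\newcommand{\oo}{\boldsymbol 1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Lcal}{{\mathcal L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Convergence of Local Supermartingales\\ via a Smoothed Tanaka Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
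\maketitle

\begin{abstract}
Larsson and Ruf described the event on which a local supermartingale converges by a list of equivalent conditions. We give a short proof of their theorem in full generality. One application of It\^o's formula yields three pathwise inequalities, which reduce the problem to Doob's convergence theorem. We also obtain a short proof of their theorem on the logarithmic transform.

\medskip
{\bf Keywords:} Supermartingale convergence, stationary localization, Tanaka formula.

{\bf MSC2020 subject classification:} Primary 60G07; secondary: 60G17, 60G44.
\end{abstract}

\section{Introduction}

A supermartingale with an integrable lower bound converges almost surely, as was shown by \citet{Doob}. Without such a bound, convergence may take place on one event and fail on its complement, and one would like to recognize that event. For a continuous local martingale it is the event where the quadratic variation stays finite. With jumps, neither inclusion survives. \citet{LR} found the missing hypothesis for a local supermartingale $X$: the process
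\[
J=(\Delta X)^-\wedge X^-
\]
should be \emph{stationarily locally integrable}. Their main result, Theorem~\ref{T:main} below, links convergence to the integrability of $X$, to its characteristics, to its quadratic variation, and to its stochastic exponential.

The proof in \cite{LR} passes from convergence to the characteristics by extending a localized version of $X$ to a special semimartingale on $[0,\infty]$. In the opposite direction it splits $X$ into a drift, a continuous part, and compensated sums of small and large jumps. Separate convergence lemmas handle the continuous part and the small jumps. The implication that starts from the quadratic variation needs, in addition, several successive localizations and a further splitting of the large jumps by sign.

Our purpose is to replace these steps by one identity. Let $\varphi(x)=\log((1+e^x)/2)$, a smooth convex substitute for $x^+$, and write It\^o's formula as
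\[
\varphi(X)=U+R,\qquad U=\varphi'(X_-)\cdot X.
\]
Since $0<\varphi'<1$, both $U$ and $X-U$ are local supermartingales. The remainder $R$ is nondecreasing, and along any bounded path it is comparable to $[X,X]$. Moreover,
\[
X-U\ge R-X^-,\qquad U\ge X^+-R-1,\qquad U\ge -J-R_--1.
\]
Each of these lower bounds allows us to apply Doob's theorem, and each gives one of the three substantial implications. The first leads from the integrability of $X$ to the finiteness of its characteristics and quadratic variation. The second leads back from the characteristics, and the third leads back from the quadratic variation. No extension to $[0,\infty]$ is needed, no jumps are truncated or compensated, and the continuous case requires no separate treatment.

The second theorem of \cite{LR} concerns the logarithmic transform of a local martingale. Its hardest inclusion is proved there through four lemmas and a series of estimates on the jump compensator. We obtain it from two applications of the first theorem.

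The ingredients have a long history. Convex functions of semimartingales and Tanaka's formula are treated by \citet{Meyer}, and \citet{RajeevYor} relate local times to almost sure convergence. Controlling an increasing process by absorbing it into a supermartingale is the method of \citet{RS}. That $L^1$--bounded martingales have finite quadratic variation is due to \citet{Austin}. Convergence criteria under stronger hypotheses on the jumps appear in \citet{Jacod}, \citet{KLS}, \citet{LM}, and \citet[Section~2.6]{LS}. Closest to our third inequality is the argument of \citet[Section~3]{LRsurvey} for the case $\Delta X>-1$, which applies Doob's theorem to the positive supermartingale $\Ecal(X)$; see also \citet[Lemma~2.1]{SV}. Here $U$ takes over the role of $\Ecal(X)$, and no lower bound on the jumps is required. Apart from \cite{LR} and its precursor \cite{LRpre}, we know of no earlier proof of the full theorem.

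Section~\ref{S:prelim} fixes notation and lists the textbook facts that we use. Section~\ref{S:loc} deals with stationary localization. Section~\ref{S:conv} states both theorems and then proves them. No result of \cite{LR} is assumed.

\section{Notation and preliminaries}\label{S:prelim}

Our notation is that of \citet{JS}. The stochastic basis $(\Omega,\Fcal,\F,\P)$ has a right-continuous filtration, and relations between random objects hold almost surely. Every stopping time of the augmented filtration is almost surely equal to an $\F$--stopping time \cite[Lemma~I.1.19]{JS}, and augmentation does not affect local martingales, brackets, or compensators. We therefore lose nothing by taking the basis to be complete.

Throughout, $\tau>0$ is a foretellable time. Thus there are stopping times $\tau_n<\tau$, which we take bounded, that increase to $\tau$. All processes are defined on the predictable set $\lc0,\tau\lc\,=\bigcup_n\lc0,\tau_n\rc$. Such a process is a local (super)martingale if it becomes one when stopped at each $\tau_n$. Stochastic integrals, the quadratic variation $[X,X]$, the continuous martingale part $X^c$, the jump measure $\mu^X$ and its compensator $\nu^X$ are defined by the same stopping. We set $X_{0-}=X_0$. A process $Y$ \emph{converges} if $Y_t$ has a finite limit as $t\uparrow\tau$. For a stopping time $\rho$ we write
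\[
Y^*_\rho=\sup\{|Y_t|: t\le\rho,\ t<\tau\}.
\]

We use It\^o's formula, the product rule, and the formula for the stochastic exponential \cite[I.4.57, I.4.49, I.4.61]{JS}, together with the following facts.
\begin{enumerate}[label={\rm(F\arabic*)},ref={\rm(F\arabic*)}]
\item\label{F:Doob} Let $N$ be a local supermartingale on $[0,\infty)$ with $N_0=0$ and $N\ge-\Theta$, where $\Theta\ge0$ is integrable. By Fatou's lemma $N$ is a supermartingale. Hence $\E[|N_\sigma|]\le2\E[\Theta]$ for every bounded stopping time $\sigma$, and the expected number of upcrossings of $[a,b]$ by $N$ is at most $(|a|+\E[\Theta])/(b-a)$; see \cite[Chapter~II]{RY}.
\item\label{F:proj} Let $G\in\Fcal$ and let $Z$ be the c\`adl\`ag martingale $Z_t=\P(G\mid\Fcal_t)$. Then $Z_-$ vanishes on every predictable set $\Gamma$ that is disjoint from $G\times\R_+$. Indeed, $Z_-\oo_\Gamma$ is the predictable projection of $\oo_G\oo_\Gamma=0$; see \cite[I.2.27--28]{JS}.
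\item\label{F:comp} For every predictable function $F\ge0$ and stopping time $\rho$ we have $\E[(F*\mu^X)^*_\rho]=\E[(F*\nu^X)^*_\rho]$. This is the defining property of the compensator \cite[II.1.8]{JS}.
\end{enumerate}

\section{Stationary localization}\label{S:loc}

The following notion comes from \cite{LR}, where it is adapted from \citet{CS}.

\begin{definition}[Stationary localization]\label{D:loc}
A countable family of stopping times $\rho$ \emph{covers} an event $D$ if $D\subset\bigcup_\rho\{\rho\ge\tau\}$. A progressive process $Y$ is \emph{stationarily locally integrable (bounded) on $D$} if $D$ is covered by stopping times $\rho$ for each of which $Y^*_\rho$ is integrable (bounded). We write $\Lcal(D)$ for the class of processes that are stationarily locally integrable on $D$. \qed
\end{definition}

In \cite{LR} the family is required to be a nondecreasing sequence. The two definitions agree, because $Y^*_{\rho\vee\rho'}=Y^*_\rho\vee Y^*_{\rho'}$ allows us to pass to running maxima. With arbitrary countable families, localizing twice needs no diagonal argument.

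The next lemma corresponds to parts of \cite[Lemma~3.2]{LR}. The stopping times in the proof of~\ref{L:loc:pred} are a familiar device from the general theory of processes.

\begin{lemma}[Properties of $\Lcal(D)$]\label{L:loc}
Let $D\in\Fcal$.
\begin{enumerate}[label={\rm(\roman*)},ref={\rm(\roman*)}]
\item\label{L:loc:sum} Every $Y\in\Lcal(D)$ satisfies $Y^*_\tau<\infty$ on $D$. A progressive process belongs to $\Lcal(D)$ if its absolute value is at most $c(1+|Y|+|Y'|)$ for a constant $c$ and some $Y,Y'\in\Lcal(D)$.
\item\label{L:loc:pred} Let $K$ be predictable, possibly infinite-valued, with $K_0$ a finite constant and $K^*_\tau<\infty$ on $D$. Then $K$ is stationarily locally bounded on $D$. In particular $K\in\Lcal(D)$, and $KY\in\Lcal(D)$ for all $Y\in\Lcal(D)$.
\item\label{L:loc:comp} For a predictable function $F\ge0$, we have $F*\mu^X\in\Lcal(D)$ if and only if $F*\nu^X_{\tau-}<\infty$ on $D$.
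\end{enumerate}
\end{lemma}

\begin{proof}
If two families cover $D$, then so do their pairwise minima. This gives \ref{L:loc:sum}, and also reduces \ref{L:loc:pred} to its first assertion.

For that assertion, fix an integer $n\ge|K_0|$ and put
\[
G=\{K^*_\tau\le n\},\qquad Z_t=\P(G\mid\Fcal_t),\qquad \rho_k=\inf\{t\ge0:Z_t\le1/k\}.
\]
By \ref{F:proj}, $Z_-$ vanishes on $\{|K|>n\}$. Since $Z_-\ge1/k$ on $\rc0,\rho_k\rc$, we get $K^*_{\rho_k}\le n$. Also
$\P(G\cap\{\rho_k<\infty\})=\E[Z_{\rho_k}\oo_{\{\rho_k<\infty\}}]\le1/k$, so the $\rho_k$ cover $G$. As $n$ varies, the events $G$ exhaust $D$.

Finally, \ref{F:comp} shows that $F*\mu^X\in\Lcal(D)$ if and only if $F*\nu^X\in\Lcal(D)$. The latter process is predictable and nondecreasing, so \ref{L:loc:comp} follows from \ref{L:loc:sum} and \ref{L:loc:pred}.
\end{proof}

Part~\ref{L:loc:sum} will be used without mention.

\section{Convergence of local supermartingales}\label{S:conv}

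The two theorems are stated in Subsections~\ref{SS:general} and~\ref{SS:log}. Subsection~\ref{SS:aux} supplies two lemmas, and the proofs follow in Subsections~\ref{SS:proof1} and~\ref{SS:proof2}.

\subsection{The general case}\label{SS:general}

\begin{assumption}\label{A:1}
We have $X=M-A$ on $\lc0,\tau\lc$, where $M$ is a local martingale, $A$ is c\`adl\`ag, predictable and nondecreasing, and $M_0=A_0=0$.
\end{assumption}

Recall that $J=(\Delta X)^-\wedge X^-$. The following is Theorem~4.2 of \cite{LR}, with the same labels.

\begin{theorem}[The event of convergence]\label{T:main}
Under Assumption~\ref{A:1}, the statements below are equivalent for each $D\in\Fcal$.
\begin{enumerate}[label={\rm(\alph*)},ref={\rm(\alph*)}]
\item\label{a} $X$ converges on $D$, and $J\in\Lcal(D)$.
\item\label{b} $\liminf_{t\uparrow\tau}X_t>-\infty$ on $D$, and $J\in\Lcal(D)$.
\item\label{c} $X^-\in\Lcal(D)$.
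\item\label{d} $X^+\in\Lcal(D)$, and $A_{\tau-}<\infty$ on $D$.
\item\label{e} $X\in\Lcal(D)$.
\item\label{f} $[X^c,X^c]_{\tau-}+(x^2\wedge|x|)*\nu^X_{\tau-}+A_{\tau-}<\infty$ on $D$.
\item\label{g} $[X,X]_{\tau-}<\infty$ and $\limsup_{t\uparrow\tau}X_t>-\infty$ on $D$, and $J\in\Lcal(D)$.
\end{enumerate}
When $X$ stays constant from the time $\zeta=\inf\{t:\Delta X_t=-1\}$ onward, one may add:
\begin{enumerate}[resume,label={\rm(\alph*)},ref={\rm(\alph*)}]
\item\label{h} On $D$, either $\zeta<\tau$ or $\Ecal(X)$ converges to a nonzero limit; and $J\in\Lcal(D)$.
\end{enumerate}
\end{theorem}

Examples showing that the conditions on $J$ and on the limit superior cannot be dropped are given in \cite[Section~5]{LR}.

\subsection{Jumps bounded below}\label{SS:log}

\begin{assumption}\label{A:2}
The process $X$ is a local martingale on $\lc0,\tau\lc$ with $X_0=0$ and $\Delta X>-1$, and
\[
V=\tfrac12[X^c,X^c]+(x-\log(1+x))*\nu^X
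\]
is finite on $\lc0,\tau\lc$.
\end{assumption}

The normalizations $X_0=0$ and $\tau>0$ are harmless, since one can subtract $X_0$ and condition on $\{\tau>0\}$. Set $Y=X^c+\log(1+x)*(\mu^X-\nu^X)$. Because $X=X^c+x*(\mu^X-\nu^X)$ by \cite[II.2.38]{JS}, we have $Y-V=X-\frac12[X^c,X^c]-(x-\log(1+x))*\mu^X$. That is,
\begin{equation}\label{eq:Y}
e^Y=\Ecal(X)\,e^V,\qquad\text{and hence}\qquad e^{\Delta Y}=(1+\Delta X)\,e^{\Delta V}.
\end{equation}
The next result is Theorem~4.11 of \cite{LR}.

\begin{theorem}[The logarithmic transform]\label{T:log}
Under Assumption~\ref{A:2}, for all $\eta\in(0,1)$ and $\kappa>0$, these four events coincide almost surely:
\begin{align*}
D_1&=\{X\text{ and }Y\text{ converge}\};\\
D_2&=\{V_{\tau-}<\infty\};\\
D_3&=\{X\text{ converges}\}\cap\{-\log(1+x)\oo_{x<-\eta}*\nu^X_{\tau-}<\infty\};\\
D_4&=\{Y\text{ converges}\}\cap\{x\oo_{x>\kappa}*\nu^X_{\tau-}<\infty\}.
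\end{align*}
\end{theorem}

\subsection{Two auxiliary results}\label{SS:aux}

The first lemma is Doob's theorem in localized form; compare \cite[Lemma~4.14]{LR}.

\begin{lemma}[Supermartingale convergence]\label{L:Doob}
Let $N$ be a local supermartingale on $\lc0,\tau\lc$ with $N_0=0$ and $N^-\in\Lcal(D)$. Then $N\in\Lcal(D)$, and $N$ converges on $D$.
\end{lemma}

\begin{proof}
It suffices to treat $D=\{\rho\ge\tau\}$, where $\rho$ is a stopping time for which $\Theta=(N^-)^*_\rho$ is integrable. Then \ref{F:Doob} applies to each $N^{\rho\wedge\tau_n}$. Let $\sigma_k=\rho\wedge\inf\{t<\tau:|N_t|>k\}$. Fatou's lemma gives
\[
\E\big[|N_{\sigma_k}|\oo_{\{\sigma_k<\tau\}}\big]\le\liminf_{n\to\infty}\E\big[|N_{\sigma_k\wedge\tau_n}|\big]\le2\E[\Theta].
\]
Therefore $N^*_{\sigma_k}\le k+|N_{\sigma_k}|\oo_{\{\sigma_k<\tau\}}$ is integrable, and $\P(\sigma_k<\tau\le\rho)\le2\E[\Theta]/k$. So the $\sigma_k$ cover $D$, and $N\in\Lcal(D)$. The upcrossing bound in \ref{F:Doob} does not depend on $n$. By monotone convergence, on $D$ the bounded path of $N$ crosses each rational interval finitely often, so it converges.
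\end{proof}

For the second lemma, let Assumption~\ref{A:1} hold. The process $J$ enters the proof only through the bound $J\le X^-$ and the relation
\begin{equation}\label{eq:J}
(X_-)^++\Delta X=X\vee\Delta X\ge-J.
\end{equation}
The function $\varphi(x)=\log((1+e^x)/2)$ satisfies
\begin{equation}\label{eq:phi}
x^+-1\le\varphi(x)\le x^+,\qquad \varphi(0)=0,\qquad 0<\varphi'<1,\qquad 0<\varphi''\le1/4.
\end{equation}
Define
\[
H=\varphi'(X_-),\qquad U=H\cdot X,\qquad R=\varphi(X)-U,\qquad C=[X^c,X^c]+(x^2\wedge|x|)*\mu^X.
\]
As $0<H<1$, both $U$ and $X-U=(1-H)\cdot X$ are local supermartingales starting at zero.

\begin{lemma}[Smoothed Tanaka formula]\label{L:Tanaka}
The process $R$ is nondecreasing, and
\begin{equation}\label{eq:R}
\delta\,[X,X]\le R\le C\le[X,X],
\end{equation}
where $\delta=\frac12\inf\{\varphi''(y):|y|\le X^*_\tau\}$ is strictly positive on $\{X^*_\tau<\infty\}$. Furthermore,
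\begin{align}
X-U&\ge R-X^-,\label{eq:1}\\
U&\ge X^+-R-1,\label{eq:2}\\
U&\ge-J-R_--1.\label{eq:3}
\end{align}
\end{lemma}

\begin{proof}
By It\^o's formula,
\[
R=\tfrac12\varphi''(X_-)\cdot[X^c,X^c]+\sum_{s\le\cdot}\big(\varphi(X_s)-\varphi(X_{s-})-\varphi'(X_{s-})\Delta X_s\big).
\]
Each summand equals $\frac12\varphi''(\xi)(\Delta X_s)^2$ for some $\xi$ between $X_{s-}$ and $X_s$. It is also at most $|\Delta X_s|$, because $0<\varphi'<1$. This proves monotonicity and \eqref{eq:R}. Inequalities \eqref{eq:1} and \eqref{eq:2} restate the two bounds on $\varphi$ in \eqref{eq:phi}. Taking left limits in \eqref{eq:2}, and using $0<H<1$ and \eqref{eq:J}, we get
\[
U+R_-+1=U_-+R_-+1+H\Delta X\ge(X_-)^++H\Delta X\ge H\big((X_-)^++\Delta X\big)\ge-J.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof1}

By Lemma~\ref{L:loc}\ref{L:loc:pred}--\ref{L:loc:comp}, condition \ref{f} says precisely that $A$ and $C$ belong to $\Lcal(D)$. We establish the two cycles
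\[
\text{\ref{a}}\Rightarrow\text{\ref{b}}\Rightarrow\text{\ref{c}}\Rightarrow\text{\ref{e}}\Rightarrow\text{\ref{g}}\Rightarrow\text{\ref{a}}
\qquad\text{and}\qquad
\text{\ref{e}}\Rightarrow\text{\ref{f}}\Rightarrow\text{\ref{d}}\Rightarrow\text{\ref{e}}.
\]

\ref{a} $\Longrightarrow$ \ref{b}: This is trivial.

\smallskip
\ref{b} $\Longrightarrow$ \ref{c}: The predictable process $(X_-)^-$ has bounded paths on $D$, so it lies in $\Lcal(D)$ by Lemma~\ref{L:loc}\ref{L:loc:pred}. By \eqref{eq:J}, $X^-\le(X_-)^-+J$.

\smallskip
\ref{c} $\Longrightarrow$ \ref{e}: Apply Lemma~\ref{L:Doob} to $X$.

\smallskip
\ref{e} $\Longrightarrow$ \ref{g} \& \ref{f}: We have $M=X+A\ge-X^-$ and, by \eqref{eq:1}, $X-U\ge-X^-$. Lemma~\ref{L:Doob} puts $M$ and $X-U$ in $\Lcal(D)$. Hence $A=M-X$ and $R\le(X-U)+X^-$ lie in $\Lcal(D)$. On $D$ the paths of $X$ and $R$ are thus bounded, and \eqref{eq:R} gives $C_{\tau-}\le[X,X]_{\tau-}<\infty$. Since $J\le X^-$, we have \ref{g}. Next, $C\le(C_-+|X_-|)+|X|$, and the term in parentheses lies in $\Lcal(D)$ by Lemma~\ref{L:loc}\ref{L:loc:pred}. So $C\in\Lcal(D)$, and we have \ref{f}.

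\smallskip
\ref{g} $\Longrightarrow$ \ref{a}: By \eqref{eq:R}, $R$ converges on $D$, so $R_-\in\Lcal(D)$ by Lemma~\ref{L:loc}\ref{L:loc:pred}. Now \eqref{eq:3} and Lemma~\ref{L:Doob} show that $U$ converges on $D$, and hence so does $\varphi(X)=U+R$. As $\varphi$ increases strictly to $+\infty$, the process $X$ has a limit in $[-\infty,\infty)$ on $D$. The condition on the limit superior excludes $-\infty$.

\smallskip
\ref{f} $\Longrightarrow$ \ref{d}: By \eqref{eq:R}, $R\in\Lcal(D)$. Inequality \eqref{eq:2} gives $U^-\le R+1$, so $U\in\Lcal(D)$ by Lemma~\ref{L:Doob}. The same inequality gives $X^+\le U+R+1$.

\smallskip
\ref{d} $\Longrightarrow$ \ref{e}: By Lemma~\ref{L:loc}\ref{L:loc:pred}, $A\in\Lcal(D)$. Since $M^+\le X^++A$, Lemma~\ref{L:Doob} applies to $-M$. Thus $M$ and $X=M-A$ lie in $\Lcal(D)$.

\smallskip
\ref{a} \& \ref{g} $\Longrightarrow$ \ref{h} $\Longrightarrow$ \ref{b}: As in \cite{LR}, we argue path by path on $D$. If $\zeta<\tau$, then $X$ is eventually constant and there is nothing to prove. Otherwise $\Ecal(X)$ and $\Ecal(X)_-$ do not vanish on $[0,\tau)$, and
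\[
\log|\Ecal(X)|=X-W,\qquad W=\tfrac12[X^c,X^c]+(x-\log|1+x|)*\mu^X.
\]
Under either \ref{a} or \ref{h}, the jumps $\Delta X=\Ecal(X)/\Ecal(X)_--1$ tend to zero at $\tau$. Recall that $0\le x-\log(1+x)\le x^2$ for $|x|\le1/2$. So from some time on, $\Ecal(X)$ keeps its sign and the increments of $W$ lie between zero and those of $[X,X]$. Under \ref{a} and \ref{g}, both $X$ and $W$ then converge, which gives \ref{h}. Under \ref{h}, the path $X=\log|\Ecal(X)|+W$ is bounded below near $\tau$, which gives \ref{b}. \qed

\subsection{Proof of Theorem~\ref{T:log}}\label{SS:proof2}

$D_1=D_2=D_3\subset D_4$: This part is essentially as in \cite{LR}. Since $J\le1$, conditions \ref{a}, \ref{f} and \ref{h} of Theorem~\ref{T:main} show that
\[
\{X\text{ converges}\}=\{[X^c,X^c]_{\tau-}+(x^2\wedge|x|)*\nu^X_{\tau-}<\infty\}\subset\{Y-V\text{ converges}\}.
\]
On $(-1,\infty)$, each of the functions $x-\log(1+x)$ and $(x^2\wedge|x|)-\log(1+x)\oo_{x<-\eta}$ is at most a constant times the other. Hence $D_2=D_3$. Where $X$ converges, $Y$ converges if and only if $V$ does, so $D_1=D_2$. Finally, $x\oo_{x>\kappa}$ is at most a constant times $x-\log(1+x)$, so $D_1\cap D_2\subset D_4$.

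\smallskip
$D_4\subset D_2$: Put $D=D_4$. Lemma~\ref{L:loc}\ref{L:loc:comp} shows that $(\Delta X)^+\le\kappa+x\oo_{x>\kappa}*\mu^X$ lies in $\Lcal(D)$.

We first check that $\Delta V$ has bounded paths on $D$. The set $S=\{\Delta V>1\}$ is predictable and contains finitely many times in each compact subinterval of $[0,\tau)$. Consider the local martingale
\[
N=-\oo_S\cdot X=-\sum_{s\le\cdot}\oo_S(s)\,\Delta X_s.
\]
On $D$ we have $\Delta Y_t\to0$ as $t\uparrow\tau$. By \eqref{eq:Y}, $N$ therefore jumps up by at least $1-e^{-1/2}$ at each time of $S$ close enough to $\tau$. In particular $\liminf_{t\uparrow\tau}N_t>-\infty$ on $D$. Since $(\Delta N)^-\le(\Delta X)^+$, the implication \ref{b} $\Rightarrow$ \ref{a} shows that $N$ converges on $D$. So $S$ contains only finitely many times on $D$, and the claim follows.

The predictable process $K=e^{Y_-+\Delta V}$ thus has bounded paths on $D$. By \eqref{eq:Y} and Lemma~\ref{L:loc}\ref{L:loc:pred}, $e^Y=K(1+\Delta X)$ lies in $\Lcal(D)$. As $V$ is predictable, the product rule gives
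\[
1-e^Y=-e^V\cdot\Ecal(X)-A',\qquad A'=\Ecal(X)_-\cdot e^V,
\]
which is a decomposition as in Assumption~\ref{A:1}. The implication \ref{e} $\Rightarrow$ \ref{f} yields $A'_{\tau-}<\infty$ on $D$. Since $\dd e^V\ge e^{V_-}\dd V$, we have $A'\ge e^{Y_-}\cdot V\ge e^{-Y^*_\tau}V$. As $Y^*_\tau<\infty$ on $D$, we conclude that $V_{\tau-}<\infty$ on $D$. \qed

\end{document}
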